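\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Self-Projection and Robust Forecast Aggregation:\\
The Exact Value of Higher-Order Questions\\ When Signals Are Correlated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal wants to estimate the sum of signals that are dispersed among $n$ experts. She does not know the signals' distribution, but she can ask the experts for forecasts, for predictions of one another's answers, and so on. \citet{FMNW} quantify the value of such questions for independent signals and leave correlated signals open. We settle the correlated case. For nonnegatively correlated signals with any joint distribution, the optimal worst-case error from questions of order at most $d$ is exactly $(n-1)/(n-1+4d^2)$ times the variance of the sum, and $\Theta(n/\sqrt{\varepsilon})$ questions are necessary and sufficient for error $\varepsilon$. Both results extend to arbitrary correlation through one index, which measures how much the experts' contributions cancel. The optimal rules ask only for expectations, while the lower bounds cover all questions about beliefs. The worst cases exhibit self-projection: on each of several traits, an expert's prediction about others is a fixed multiple of her own value.
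\end{abstract}

\section{Introduction}

Decision makers routinely combine forecasts from several people or AI models without knowing how much information these sources share. Forecasts alone are of limited use in this situation. Even when the sources' signals are substitutes, no rule can guarantee more than a fraction of order $1/n$ of the attainable gain in accuracy from $n$ forecasts \citep{NR,Neyman}.

A natural remedy is to ask each source what the others will say. \citet{FMNW} develop a general theory of such questions, which they call queries. A query has order one if it concerns only the target, order two if it also concerns first-order answers, and so on. They take the target to be a sum of \emph{independent} signals, each seen by some of the experts. In that model, $n$ queries recover the target exactly, and the error of linear rules of order $d$ falls exponentially once $d$ passes $\sqrt n$. Independence is essential to their analysis. It means that an expert who predicts a colleague's forecast simply reports the part of her information that the two have in common. They leave correlated signals as an open problem.

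This paper solves that problem. Our worst cases resemble a model from a different literature. \citet{HSX} ask laboratory subjects both to make a choice and to predict the choice of a generative AI. They model the prediction as placing weight $\rho$ on the subject's own ideal action and weight $1-\rho$ on the population average, plus a term for the AI's bias, and they call the first force \emph{self-projection}. In their setting self-projection is a mistake. With correlated signals, however, a correct Bayesian prediction can take the same form. A self-projecting expert's prediction is then a rescaled copy of her own answer, so it tells the principal nothing new. If the expert has several traits and projects each with a different coefficient, every additional order of questions reveals just one more linear combination of these traits. We show that suitably chosen coefficients give the exact worst case among all information structures.

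We obtain three main results. First, when the signals are nonnegatively correlated, the best worst-case error at order $d$, as a share of the target's variance, is
\[
\frac{n-1}{n-1+4d^2}.
\]
This holds for every $n\ge2$ and $d\ge1$, and it requires no distributional assumption beyond finite variances. So the $\sqrt n$ threshold survives correlation, but the exponential decay does not, and no finite order guarantees exact aggregation. Second, for general correlation the formula holds with $n$ replaced by $\kappa n$, where $\kappa$ bounds how much the experts' contributions cancel. If $\kappa$ is unrestricted, no finite order improves on the prior in the worst case. Third, if the constraint is on the number of queries, then $\Theta(n\sqrt{\kappa/\varepsilon})$ queries are necessary and sufficient for error $\varepsilon$. Table~\ref{tab:summary} summarizes.

\begin{table}[t]
\centering
\caption{Optimal Worst-Case Guarantees}\label{tab:summary}
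\small
\begin{tabular}{lll}
\toprule
Signals & Error at order $d$ & Queries for error $\varepsilon\le 1/2$\\
\midrule
Independent & $1-\Theta(d^2/n)$ if $d=o(\sqrt n)$ & $\lceil(1-\varepsilon)n\rceil$\\
\quad\citep{FMNW} & $O(e^{-4d/\sqrt n})$ if $d=\omega(\sqrt n)$ & \\[4pt]
Nonnegatively correlated & $(n-1)/(n-1+4d^2)$ & $\Theta(n/\sqrt\varepsilon)$\\[4pt]
Cancellation index at most $\kappa$ & $(\kappa n-1)/(\kappa n-1+4d^2)$ & $\Theta(n\sqrt{\kappa/\varepsilon})$ for $\kappa\ge1$\\[4pt]
Unrestricted correlation & $1$ & No finite number\\
\bottomrule
\end{tabular}

\medskip
\parbox{\linewidth}{\small\textit{Note:} The order bounds in the first row are for linear rules with agent complexity at most $d$. The other rows are proved in this paper. They hold with or without these two restrictions on the order-$d$ rule.}
\end{table}

We also consider targets that are not sums of signals. One of our rules competes with every additive estimate on every information structure. On the other hand, additivity cannot be replaced by the substitutes condition of \citet{NR}: under that condition, queries of unlimited order and number still guarantee only a $\Theta(1/n)$ share of the attainable gain.

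\subsection{Related Literature}

The closest paper is \citet{FMNW}. We adopt their queries, complexity measures, and error criterion, and we drop their independence assumption. Their model builds on \citet{Satopaa}, and the worst-case approach to aggregation is due to \citet{ABS}. Predictions of others' answers have been used for aggregation by \citet{PSM}, \citet{PS}, \citet{CMP}, and \citet{Rilling}, and have been studied from a worst-case perspective by \citet{Kong} and \citet{PCK}. To our knowledge, none of this work determines the value of a given order of beliefs under general correlation.

Our proofs borrow from numerical analysis. Iterated conditional expectations converge to the best additive estimate \citep{Halperin,BF}. Chebyshev polynomials accelerate such iterations, and spectra supported on their extreme points give matching lower bounds \citep{Nemirovsky}. Polynomial approximation also underlies the order bounds of \citet{FMNW}. The polynomials we use are of the classical Bernstein--Szeg\H{o} type \citep{Achieser}. Our rule for a limited number of queries is a version of accelerated coordinate descent \citep{Nesterov,FR}, and the matching bound is in the spirit of \citet{AS} and \citet{WS}. What we add is the exact solution of the aggregation problem, together with information structures on which arbitrary nonlinear questions reveal no more than these polynomials do.

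More broadly, the paper relates to three strands of research. The first concerns iterated expectations.\footnote{E.g., \citet{Samet} and \citet{MS}. The observation that projecting one's own response onto others can be rational goes back to \citet{Dawes}.} The second concerns aggregation through repeated announcements and trade.\footnote{E.g., \citet{GP} and \citet{Ostrovsky}, who shows that markets eventually aggregate information about additive securities. Rates for learners who pass on their predictions are studied by \citet{Collina}, \citet{KRR}, and \citet{Bateni}.} The third concerns guarantees for human--AI teams.\footnote{E.g., \citet{PGK}, who prove an impossibility result for classification from first-order forecasts.}

\section{Theoretical Framework}\label{sec:theory}

\subsection{A Model of Correlated Signals}

There are $n\ge2$ experts and a finite number of signals $X_1,\dots,X_m$, each with mean zero and finite variance. The joint distribution is arbitrary. The experts know it and the principal does not. Expert $i$ observes a subset $S_i$ of the signals, and every signal is observed by someone. The target is $Y=\sum_jX_j$, with $\Var Y>0$. We call these objects an \emph{information structure}, and we place no bound on $m$.\footnote{Under independence, signals seen by the same experts can be merged into their sum. Under correlation they cannot, because they may say different things about other experts' signals.}

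The \emph{cancellation index} of a structure is
\[
\inf\left\{\frac{\sum_i\Var Z_i}{\Var Y}\;:\;Y=\sum_{i=1}^nZ_i,\ Z_i\text{ a mean-zero function of }S_i\right\}.
\]
Assigning each signal to one of its observers gives such a decomposition, so the index is finite. By Cauchy--Schwarz, it is at least $1/n$. It is large when $Y$ can only be written as a small difference between large private contributions. Let $\mathcal C_\kappa$ be the class of structures whose index is at most $\kappa$. Two special cases help to interpret it.

\paragraph{Nonnegatively correlated signals.} Let $\mathcal C_+$ be the class in which $\Cov(X_j,X_l)\ge0$ for all $j,l$. It includes independent signals, affiliated signals, and conditionally i.i.d.\ signals. Assigning signals to observers gives $\Cov(Z_i,Z_{i'})\ge0$, so $\mathcal C_+\subseteq\mathcal C_1$.

\paragraph{Well-conditioned signals.} Suppose the signals' correlation matrix has eigenvalues in $[\ell,L]$, with $\ell>0$. The same assignment gives $\sum_i\Var Z_i\le L\sum_j\Var X_j\le(L/\ell)\Var Y$. So the index is at most $L/\ell$.

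\subsection{Queries and Aggregation Rules}

A \emph{rule} consists of a finite list of queries and a function that maps their answers to an estimate $A$. The rule may be drawn at random before any answer is seen. Each query is addressed to one expert and has a possibly empty set of earlier queries as its \emph{parents}. A query without parents has \emph{order} one. Otherwise its order is one more than the largest order of a parent. Its \emph{agent complexity} is the number of experts addressed by it and its ancestors. The order and agent complexity of a rule are the largest values among the queries it may ask. The \emph{error} of a rule on a structure is
\[
\E[(A-Y)^2]/\Var Y .
\]

In \citet{FMNW}, an expert is paid as a function of her answer, $Y$, and the parents' answers, and she gives the answer that maximizes her expected payment. Thus she can be asked about her beliefs, but she cannot simply be told to hand over her signals. Our two kinds of results use a narrower and a broader class of queries than theirs, so both apply to their model.

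\paragraph{Linear queries.} Our upper bounds only ask for an expert's expectation of a linear combination of $Y$ and the parents' answers. A quadratic score elicits this. A rule is \emph{linear} if its queries are of this kind and $A$ is linear in the answers.

\paragraph{General queries.} For our lower bounds, the principal may first show the expert a message, which is any function of the parents' answers. The answer may be any measurable function of the message and of the expert's posterior distribution over $Y$ and the parents' answers. This covers quantiles, entire belief distributions, and dialogues in which experts hear and react to earlier reports.

\subsection{Self-Projecting Traits}

A \emph{trait with coefficient $\rho$} is a centered Gaussian vector $(\theta_1,\dots,\theta_n)$ with unit variances and common correlation $\rho\in(-\frac1{n-1},1]$, where expert $i$ observes $\theta_i$. For $j\ne i$,
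\[
\E[\theta_j\mid\theta_i]=\rho\,\theta_i+(1-\rho)\,\E[\theta_j].
\]
This is the belief formula of \citet{HSX} without the bias term, except that the belief is now correct and $\rho$ may be negative. Our worst cases combine independent traits with different coefficients.

\begin{example}\label{ex}
Let $n=2$. Take two traits with coefficients $-1/3$ and $1$, write $\bar\theta_0$ and $\bar\theta_1$ for their averages across experts, and let $Y=\sqrt{3/2}\,\bar\theta_0+\sqrt{1/2}\,\bar\theta_1$. This structure is in $\mathcal C_1$. Expert $i$'s forecast is $\sqrt{1/6}\,\theta_{i0}+\sqrt{1/2}\,\theta_{i1}$. The best estimate based on the forecasts is $6/5$ times their average, and its error is $1/5$. Expert $i$'s prediction of the other forecast is $-\frac13\sqrt{1/6}\,\theta_{i0}+\sqrt{1/2}\,\theta_{i1}$. It reweights her two traits and so lets the principal separate them. With a third trait, two orders would no longer be enough.
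\end{example}

\section{Results}\label{sec:results}

All proofs are in the Appendix.

\subsection{The Value of Each Order of Beliefs}

Consider the following procedure. At order one, every expert forecasts $Y$. At order $k\ge2$, every expert predicts the average answer given at order $k-1$. Let $\bar Q_k$ be the average answer at order $k$. For $u>0$, define the polynomial
\begin{equation}\label{eq:R}
R_u(x)=\frac{T_d(1-2x)+2u(1-x)\,U_{d-1}(1-2x)}{1+2du}=1-\sum_{k=1}^dc_k(u)\,x^k,
\end{equation}
where $T_d$ and $U_{d-1}$ are the Chebyshev polynomials of the first and second kind. The rule $A_{d,u}$ outputs $\sum_{k=1}^dc_k(u)\bar Q_k$.

\begin{proposition}\label{prop:order}
Fix $n\ge2$, $d\ge1$, and $\kappa>1/n$. The smallest worst-case error over $\mathcal C_\kappa$ among rules of order at most $d$ is
\begin{equation}\label{eq:value}
\frac{\kappa n-1}{\kappa n-1+4d^2}.
\end{equation}
\begin{enumerate}
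\item[(a)] The linear rule $A_{d,u}$ with $u=2d/(\kappa n-1)$ has at most this error on every structure in $\mathcal C_\kappa$. It can be implemented with $nd$ queries, or alternatively with agent complexity at most $d$.
\item[(b)] There is a Gaussian structure in $\mathcal C_\kappa$ on which every rule of order at most $d$ has at least this error, even if the rule uses general queries and the principal knows the structure.
\end{enumerate}
\end{proposition}

The idea is that predicting the average answer acts on a trait with coefficient $\rho$ as multiplication by $x=\rho+(1-\rho)/n$. The rule $A_{d,u}$ therefore misses a fraction $R_u(x)$ of that trait. Traits with $x$ near zero are hard to recover, because experts' values nearly cancel and forecasts barely respond to them. The index $\kappa$ limits how much weight these traits can carry. For part (a), the spectral theorem shows that the same accounting applies to any distribution. For part (b), we place $d+1$ traits at the points where the bound on $R_u$ is tight. Questions of order $d$ then reveal only $d$ combinations of each expert's $d+1$ traits.

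The worst case includes traits with negative coefficients, so one might hope that ruling out negatively correlated signals would help. It does not improve on the case $\kappa=1$.

\begin{proposition}\label{prop:classes}
Fix $n\ge2$ and $d\ge1$. The smallest worst-case error among rules of order at most $d$ is $(n-1)/(n-1+4d^2)$ over $\mathcal C_+$, and it is $1$ over the class of all structures.
\end{proposition}

For two experts with nonnegatively correlated signals, the first three orders give errors $1/5$, $1/17$, and $1/37$. For $101$ experts, order $5$ gives error $1/2$ and order $15$ gives error $1/10$. When $d=o(\sqrt n)$, the share of variance recovered is $(4+o(1))d^2/n$, of the same order as under independence. The cost of correlation appears when the principal wants high accuracy. Error $\varepsilon$ then requires order about $\frac12\sqrt{n/\varepsilon}$, whereas under independence order $n$ is enough for zero error.

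\subsection{The Number of Queries}

For $\kappa\ge1$ and small $\varepsilon$, the rule above needs about $\frac12n^{3/2}\sqrt{\kappa/\varepsilon}$ queries to reach error $\varepsilon$. A principal who is willing to use high orders can save a factor of order $\sqrt n$ by questioning one random expert at a time.

\begin{proposition}\label{prop:queries}
Fix $n\ge2$ and $\kappa\ge1$.
\begin{enumerate}
\item[(a)] For every $q\ge1$, a randomized linear rule with $q$ queries has error at most $\kappa n^2/(\kappa n^2+q^2)$ on every structure in $\mathcal C_\kappa$.
\item[(b)] Let $0<\varepsilon\le1/2$. If a rule asks at most $q$ general queries and has error at most $\varepsilon$ throughout $\mathcal C_\kappa$, then $q\ge\frac n{48}\sqrt{\kappa/\varepsilon}$. The same bound, with $\kappa=1$, holds for $\mathcal C_+$.
\end{enumerate}
Hence the number of queries needed for error $\varepsilon$ is $\Theta(n\sqrt{\kappa/\varepsilon})$ over $\mathcal C_\kappa$ and $\Theta(n/\sqrt\varepsilon)$ over $\mathcal C_+$.
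\end{proposition}

The lower bound hides all information in a pair of experts who are rarely questioned. Within that pair, each query adds at most one order of beliefs. The bound therefore holds even if a single answer can encode many numbers.

\subsection{Unknown Cancellation and General Targets}

In this subsection, $Y$ is any mean-zero random variable with finite variance and the $S_i$ are arbitrary signals. Write $\|V\|^2=\E[V^2]$. The choice $u=1$ gives a rule that does not depend on $\kappa$ and that competes with every additive estimate.

\begin{proposition}\label{prop:oracle}
For all mean-zero, square-integrable $Z_1,\dots,Z_n$ such that $Z_i$ is a function of $S_i$,
\[
\|Y-A_{d,1}\|\le\Big\|Y-\sum_iZ_i\Big\|+\frac{\sqrt{n\sum_i\|Z_i\|^2}}{2d+1}.
\]
\end{proposition}

In particular, $A_{d,1}$ has error at most $\kappa n/(2d+1)^2$ on $\mathcal C_\kappa$, for all $\kappa$ at once. So its error tends to zero on every structure of Section~\ref{sec:theory}, even though the convergence cannot be uniform. As another example, take two Bayesian forecasters, such as a person and an AI model. Without knowing which is better, the principal comes within $\sqrt2\,\|Y\|/(2d+1)$ of the better one's root mean squared error.

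One may wonder whether a substitutes condition could take the place of additivity. For teams $G,G'\subseteq\{1,\dots,n\}$, let $Y_G$ be the expectation of $Y$ given the signals of $G$, and let
\[
F(G,G')=\big\|Y_{G'}-\E[Y_{G'}\mid S_i,\ i\in G]\big\|^2 .
\]
The signals are \emph{projective substitutes} if $F(G,G')\ge F(G\cup\{i\},G'\cup\{i\})$ for all $G,G',i$. Under this condition, \citet{NR} show that forecasts and the prior mean suffice to obtain a share $3\sqrt3/(2n)-O(1/n^2)$ of the reduction in squared error that pooling all signals would give. Queries improve this by at most a constant factor.

\begin{proposition}\label{prop:subs}
For every $n\ge2$, there are projective substitutes signals that jointly determine $Y$ and on which every rule, of any order and with any number of general queries, has error at least $1-4n/(n+1)^2$.
\end{proposition}

The construction starts from the common-signal example of \citet[Example~1]{FMNW}, which a single prediction solves. We hide the common signal by secret sharing, a device that \citet{NR} use for a weaker substitutes condition. Any two experts together know the common signal, but each alone self-projects with coefficient $1/2$.

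\section{Concluding Discussion}

This paper determines what predictions about other experts are worth when signals are correlated. The optimal error at each order has a closed form, and the optimal number of queries is pinned down up to a constant factor. Averages of iterated expectations are exactly optimal at each order, so more elaborate questions have no worst-case value. The reason is self-projection: an expert who is asked about others may only be able to reweight what she knows about herself.

Some questions remain. What is the sharp constant in Proposition~\ref{prop:queries}? What is the optimal error if agent complexity is limited but order is not? Finally, our experts are Bayesian, while the subjects of \citet{HSX} project more than they should. How should a principal combine answers when the amount of excess projection is unknown and varies across experts?

\appendix
\section{Proofs}

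Throughout, $\langle V,V'\rangle=\E[VV']$, $P_iV=\E[V\mid S_i]$, and $M=\frac1n\sum_iP_i$. Each $P_i$ is an orthogonal projection on the space of mean-zero, square-integrable random variables, so $M$ is self-adjoint with spectrum in $[0,1]$. For $Z$ in this space, let $\mu_Z$ be its spectral measure. It has total mass $\|Z\|^2$ and satisfies $\|p(M)Z\|^2=\int p^2\,d\mu_Z$ for every polynomial $p$. Since $\bar Q_k=M^kY$, we have
\begin{equation}\label{eq:residual}
Y-A_{d,u}=R_u(M)Y .
\end{equation}

\subsection{Three Lemmas}

\begin{lemma}\label{lem:spectral}
If $Z=\sum_iZ_i$, where $Z_i$ is a mean-zero, square-integrable function of $S_i$, then $\int x^{-1}d\mu_Z(x)\le n\sum_i\|Z_i\|^2$. In particular, $\mu_Z$ has no atom at zero.
\end{lemma}

\begin{proof}
For $t>0$, let $V=(M+t)^{-1}Z$ and $J_t=\langle Z,V\rangle=\int(x+t)^{-1}d\mu_Z$. Then
\[
\sum_i\|P_iV\|^2=n\langle V,MV\rangle\le n\langle V,(M+t)V\rangle=nJ_t .
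\]
By Cauchy--Schwarz, $J_t=\sum_i\langle Z_i,P_iV\rangle\le(\sum_i\|Z_i\|^2)^{1/2}(nJ_t)^{1/2}$. So $J_t\le n\sum_i\|Z_i\|^2$. Let $t\downarrow0$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{lem:poly}
Fix $d\ge1$.
\begin{enumerate}
\item[(i)] For every $u>0$, the polynomial $R_u$ has degree at most $d$, $R_u(0)=1$, and
\[
R_u(x)^2\le\frac{1+u^2(1/x-1)}{(1+2du)^2}\qquad\text{for }0<x\le1 .
\]
\item[(ii)] Let $K>0$ and $u=2d/K$. There are points $0<x_0<\dots<x_d=1$ and positive weights $w_0,\dots,w_d$ that sum to one, such that
\[
\sum_k\frac{w_k}{x_k}=K+1,\qquad\sum_kw_kR_u(x_k)^2=\frac K{K+4d^2},
\]
and, for every polynomial $p$ of degree at most $d-1$,
\begin{equation}\label{eq:orth}
\sum_kw_kR_u(x_k)\,x_k\,p(x_k)=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two claims follow from \eqref{eq:R}, since $T_d(1)=1$ and $U_{d-1}(1)=d$. Write $x=\sin^2\varphi$ with $0<\varphi\le\pi/2$, so that $1-2x=\cos2\varphi$ and $1/x-1=\cot^2\varphi$. Then
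\begin{equation}\label{eq:trig}
(1+2du)R_u(x)=\cos2d\varphi+u\cot\varphi\,\sin2d\varphi=\sqrt{1+u^2\cot^2\varphi}\;\cos\psi(\varphi),
\end{equation}
where $\psi(\varphi)=2d\varphi-\arctan(u\cot\varphi)$. The bound follows.

(ii) The function $\psi$ is continuous and strictly increasing, with $\psi(0+)=-\pi/2$ and $\psi(\pi/2)=d\pi$. For $k=0,\dots,d$, let $\psi(\varphi_k)=k\pi$ and $x_k=\sin^2\varphi_k$. By \eqref{eq:trig}, the bound in (i) is an equality at $x_k$, and $R_u(x_k)$ has sign $(-1)^k$. Define
\[
w_k=\frac{c}{x_k\,|R_u(x_k)|\prod_{l\ne k}|x_k-x_l|},
\]
with $c>0$ chosen so that the weights sum to one. The product $\prod_{l\ne k}(x_k-x_l)$ has sign $(-1)^{d-k}$. So the left side of \eqref{eq:orth} equals
\[
(-1)^dc\sum_k\frac{p(x_k)}{\prod_{l\ne k}(x_k-x_l)} .
\]
The sum is the coefficient of $x^d$ in the Lagrange interpolant of $p$, which is zero. This proves \eqref{eq:orth}.

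Let $K'=\sum_kw_k(1/x_k-1)>0$ and $h(v)=(1+v^2K')/(1+2dv)^2$. For any $v>0$, we can write $R_v(x)-R_u(x)=xp(x)$ with $\deg p\le d-1$. Equality at the points $x_k$, then \eqref{eq:orth}, then part (i) give
\[
h(u)=\sum_kw_kR_u(x_k)^2\le\sum_kw_kR_v(x_k)^2\le h(v).
\]
So $u$ minimizes $h$. By Cauchy--Schwarz, $(1+2dv)^2\le(1+v^2K')(1+4d^2/K')$, with equality only at $v=2d/K'$. Hence $u=2d/K'$. That is, $K'=K$ and $h(u)=K/(K+4d^2)$.
\end{proof}

The last lemma limits what a general query can reveal.

\begin{lemma}\label{lem:sufficient}
Consider a general query to expert $i$ that shows her a message $B$. Suppose $Y$ and the parents' answers are functions of a random vector $V$. Let $U$ be a function of $S_i$ such that $V$ and $S_i$ are conditionally independent given $U$. Then the answer is almost surely a function of $(U,B)$. If $(V,S_i)$ is jointly Gaussian, we may take $U=P_iV$.
\end{lemma}

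\begin{proof}
Since $B$ is a function of $V$, the variables $V$ and $S_i$ remain conditionally independent given $(U,B)$. So the conditional distribution of $V$ given $(S_i,B)$ is a function of $(U,B)$. This distribution and $B$ determine the answer. In the Gaussian case, $V-P_iV$ is independent of $S_i$, which gives the required conditional independence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:order}}

\begin{proof}
Let $K=\kappa n-1>0$ and $u=2d/K$.

(a) Normalize $\Var Y=1$, so that $\mu_Y$ is a probability measure. Applying Lemma~\ref{lem:spectral} to every decomposition of $Y$ gives $\int(1/x-1)\,d\mu_Y\le K$. By \eqref{eq:residual} and Lemma~\ref{lem:poly}(i), the error is
\[
\int R_u^2\,d\mu_Y\le\frac{1+u^2K}{(1+2du)^2}=\frac K{K+4d^2}.
\]
The procedure in the text uses $nd$ queries. Alternatively, ask for $P_{i_k}\cdots P_{i_1}Y$ for every sequence of $k\le d$ experts. Each such query has order $k$ and involves at most $k$ experts, and $M^kY$ is the average of the answers over sequences of length $k$.

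(b) \emph{The structure.} Take the points and weights from Lemma~\ref{lem:poly}(ii), and let $\rho(x)=(nx-1)/(n-1)$. For $k=0,\dots,d$, let $(\theta_{1k},\dots,\theta_{nk})$ be a trait with coefficient $\rho(x_k)\in(-\frac1{n-1},1]$, independently across $k$. Its average $\bar\theta_k$ satisfies $\Var\bar\theta_k=\Cov(\bar\theta_k,\theta_{ik})=x_k$. Expert $i$ observes the signals
\[
X_{ik}=\frac1n\sqrt{w_k/x_k}\;\theta_{ik},\qquad k=0,\dots,d .
\]
Then $Y=\sum_k\sqrt{w_k/x_k}\,\bar\theta_k$ has variance one. With $Z_i=\sum_kX_{ik}$, we have $\sum_i\Var Z_i=\frac1n\sum_kw_k/x_k=\kappa$. So the structure is in $\mathcal C_\kappa$.

\emph{What queries reveal.} For a polynomial $p$, define
\[
\theta_i[p]=\sum_k\sqrt{w_kx_k}\;p(x_k)\,\theta_{ik}.
\]
Let $W_0=\{0\}$, and for $r\ge1$ let $W_r$ be the span of all $\theta_i[p]$ with $1\le i\le n$ and $\deg p\le r-1$. We have $P_i\bar\theta_k=x_k\theta_{ik}$ and, for $j\ne i$, $P_i\theta_{jk}=\rho(x_k)\theta_{ik}$. Therefore
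\[
P_iY=\theta_i[1],\qquad P_i\theta_i[p]=\theta_i[p],\qquad P_i\theta_j[p]=\theta_i[\rho p]\quad(j\ne i).
\]
Since $\rho$ has degree one, each $P_i$ maps $Y$ and $W_r$ into $W_{r+1}$. Apply Lemma~\ref{lem:sufficient} with $V$ consisting of $Y$ and a basis of $W_r$. It shows:
\begin{equation}\label{eq:step}
\text{if the parents' answers are functions of }W_r,\text{ then the answer is a function of }W_{r+1}.
\end{equation}
The spaces $W_r$ are nested. By induction, every answer of order at most $d$ is a function of $W_d$, and hence so is the estimate.

\emph{The remaining error.} Let $N=\sum_k\sqrt{w_k/x_k}\,R_u(x_k)\bar\theta_k$. Write $1-R_u(x)=xp^*(x)$ with $\deg p^*\le d-1$. Then $Y-N=\frac1n\sum_i\theta_i[p^*]\in W_d$. For $\deg p\le d-1$, equation \eqref{eq:orth} gives
\[
\Cov(N,\theta_i[p])=\sum_kw_kR_u(x_k)\,p(x_k)\,x_k=0 .
\]
All these variables are jointly Gaussian, so $N$ is independent of $W_d$ and $\E[Y\mid W_d]=Y-N$. Every function of $W_d$ thus has error at least
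\[
\Var N=\sum_kw_kR_u(x_k)^2=\frac K{K+4d^2}.
\]
For a randomized rule, apply this to each realization of the rule.
\end{proof}

\subsection{Proof of Proposition \ref{prop:classes}}

\begin{proof}
The upper bound over $\mathcal C_+$ follows from $\mathcal C_+\subseteq\mathcal C_1$. For the lower bound, take the structure in the proof of Proposition~\ref{prop:order}(b) with $1/n<\kappa<1$. By symmetry, $\Cov(Z_i,Z_j)=(1-\kappa)/(n(n-1))>0$ for $i\ne j$. For $\eta>0$, replace the signals by
\[
X'_{ik}=(1-\eta)\frac{Z_i}{d+1}+\eta X_{ik}.
\]
These still sum to $Z_i$ for each $i$, so the original signals can be recovered from them. Neither $Y$ nor any expert's information changes. As $\eta\downarrow0$, $\Cov(X'_{ik},X'_{jl})$ tends to $\Cov(Z_i,Z_j)/(d+1)^2>0$ for all $i,j,k,l$. So for small $\eta$ the structure is in $\mathcal C_+$, and every rule of order at most $d$ has error at least \eqref{eq:value} on it. Now let $\kappa\uparrow1$.

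Over all structures, the estimate $A=0$ has error one, and \eqref{eq:value} tends to one as $\kappa\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:queries}}

\begin{proof}
(a) Let $s=\kappa n^2/q$ and $t_k=s+k$. Draw experts $i_1,\dots,i_q$ independently and uniformly in advance. Start from $a_0=0$ and $z_{0,i}=0$ for all $i$, and write $b_k=\sum_iz_{k,i}$. For $k=1,\dots,q$, set
\[
y_k=\Big(1-\frac1{t_k}\Big)a_{k-1}+\frac{b_{k-1}}{t_k},
\]
and ask expert $i_k$ for $g_k=P_{i_k}(Y-y_k)$. Then set
\[
a_k=y_k+g_k,\qquad z_{k,i}=z_{k-1,i}+\frac{t_k}n\,g_k\,\mathbf 1\{i=i_k\}.
\]
The estimate is $a_q$. Each $y_k$ is a linear combination of earlier answers, so the rule is linear. Each $z_{k,i}$ is a function of $S_i$.

Normalize $\Var Y=1$ and fix a decomposition $Y=\sum_iZ_i$. Define
\[
D_k=\sum_i\|z_{k,i}-Z_i\|^2,\qquad\Phi_k=\frac{t_k^2}{n^2}\|Y-a_k\|^2+D_k,
\]
where norms are taken with the drawn experts held fixed. Fix $i_1,\dots,i_{k-1}$, and let $r=Y-y_k$ and $\Gamma=\sum_i\|P_ir\|^2$. Note that $\sum_i\langle P_ir,Z_i-z_{k-1,i}\rangle=\langle r,Y-b_{k-1}\rangle$. Averaging over $i_k$ gives
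\[
\E_{i_k}\|Y-a_k\|^2=\|r\|^2-\frac\Gamma n,\qquad
\E_{i_k}D_k=D_{k-1}-\frac{2t_k}{n^2}\langle r,Y-b_{k-1}\rangle+\frac{t_k^2\,\Gamma}{n^3}.
\]
The terms in $\Gamma$ cancel in $\Phi_k$. Completing the square,
\[
\E_{i_k}\Phi_k\le D_{k-1}+\frac1{n^2}\|t_kr-(Y-b_{k-1})\|^2=\Phi_{k-1},
\]
because $t_kr-(Y-b_{k-1})=t_{k-1}(Y-a_{k-1})$. Hence the error is at most
\[
\frac{n^2\Phi_0}{t_q^2}=\frac{s^2+n^2\sum_i\|Z_i\|^2}{(s+q)^2}.
\]
Taking the infimum over decompositions bounds this by $(s^2+\kappa n^2)/(s+q)^2=\kappa n^2/(\kappa n^2+q^2)$.

(b) Form $\lfloor n/2\rfloor\ge n/3$ disjoint pairs of experts. Some pair receives at most $3q/n$ queries in expectation. Let $d=\lfloor12q/n\rfloor$. By Markov's inequality, this pair receives at most $d$ queries with probability at least $3/4$. Give the pair the two-expert structure from the proof of Proposition~\ref{prop:order}(b), with index bound $\kappa$ and order $\max\{d,1\}$. The other experts observe nothing. The resulting structure is in $\mathcal C_\kappa$.

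Go through the queries in the order in which they are listed. By Lemma~\ref{lem:sufficient}, an answer from outside the pair is a function of earlier answers. By \eqref{eq:step}, after $r$ queries to the pair, all answers so far are functions of $W_r$. So with probability at least $3/4$, the realized rule's estimate is a function of $W_d$. In that event its error is at least $(2\kappa-1)/(2\kappa-1+4d^2)$. This includes the case $d=0$, where the estimate is constant. Since $2\kappa-1\ge\kappa$,
\[
\varepsilon\ge\frac34\cdot\frac{\kappa}{\kappa+576q^2/n^2}.
\]
For $\varepsilon\le1/2$, this gives $576q^2/n^2\ge\kappa\big(\frac3{4\varepsilon}-1\big)\ge\frac\kappa{4\varepsilon}$, as claimed.

For $\mathcal C_+$, give the same pair the positively correlated structure from the proof of Proposition~\ref{prop:classes}, with index bound $\kappa'\in(1/2,1)$, and let $\kappa'\uparrow1$. Finally, part (a) shows that $\lceil n\sqrt{\kappa/\varepsilon}\,\rceil$ queries suffice.
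\end{proof}

\subsection{Proof of Proposition \ref{prop:oracle}}

\begin{proof}
By \eqref{eq:trig},
\[
R_1(\sin^2\varphi)=\frac{\sin((2d+1)\varphi)}{(2d+1)\sin\varphi}.
\]
So $|R_1|\le1$ on $[0,1]$, and $R_1(x)^2\le1/((2d+1)^2x)$ for $0<x\le1$. Let $Z=\sum_iZ_i$. By \eqref{eq:residual},
\[
\|Y-A_{d,1}\|\le\|R_1(M)(Y-Z)\|+\|R_1(M)Z\| .
\]
The first term is at most $\|Y-Z\|$. By Lemma~\ref{lem:spectral}, the square of the second is at most $n\sum_i\|Z_i\|^2/(2d+1)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:subs}}

\begin{proof}
Let $C,\xi_1,\dots,\xi_n$ be independent standard normal variables, and let $Y=C+\sum_i\xi_i$. Expert $i$ observes $O_i=C+\xi_i$ and some shares, defined as follows. Let $\tilde C\in(0,1)$ be the standard normal distribution function evaluated at $C$. For each pair $i<j$, draw an independent $\zeta_{ij}$ uniformly from $[0,1)$. Give $\zeta_{ij}$ to $i$, and give $\zeta_{ij}+\tilde C\bmod1$ to $j$. One expert's shares are independent of all the normal variables. Any two experts can recover $C$, and given $C$ the shares are independent of the $\xi_i$.

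We have $\E[Y\mid S_i]=O_i$, and so $Y_G=C+\sum_{i\in G}\xi_i$ for every nonempty $G$. For all $G$ and $G'$, the variables $\xi_i$ with $i\in G'\setminus G$ are independent of team $G$'s signals and of the other terms of $Y_{G'}$. Hence $F(G,G')\ge|G'\setminus G|$. Equality holds when $G\cap G'\ne\emptyset$, because the other terms then add up to $Y_{G\cap G'}$, which team $G$ knows. Therefore
\[
F(G\cup\{i\},G'\cup\{i\})=|G'\setminus(G\cup\{i\})|\le|G'\setminus G|\le F(G,G'),
\]
and the signals are projective substitutes.

Apply Lemma~\ref{lem:sufficient} with $V=(Y,O_1,\dots,O_n)$ and $U=O_i$. By induction along the list of queries, every answer is a function of $(O_1,\dots,O_n)$. The best estimate based on these variables is $\frac2{n+1}\sum_iO_i$, which has variance $4n/(n+1)$. Since $\Var Y=n+1$, its error is $1-4n/(n+1)^2$.
\end{proof}

\end{document}
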